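\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Exp}{\operatorname{Exp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
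\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Slice theorems for parabolic compactifications]{Slice Theorems for\\ Parabolic Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a symmetric subgroup of a real semisimple Lie group $G$ and let $G/P$ be a generalized flag manifold. For two families of examples, \v Cap, Gover and Hammerl showed that the decomposition of $G/P$ into $H$--orbits is locally modelled on the linear isotropy action on the normal space to an orbit. We prove a slice theorem for all $G$, $H$ and $P$, which is global along each orbit and also holds for curved holonomy reductions. We show that the model is linear whenever $G/P$ is minuscule or cominuscule. This hypothesis is sharp: for every other flag manifold of a simple group, linearity fails along the diagonal in its square and along the real points in its complexification.

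We also construct defining densities for hypersurface orbits which solve first BGG equations. In particular, we give an explicit such density for $SO(n,\C)\subset SO_0(n,n)$, where its existence had been left open.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

A compactification becomes useful in geometry once one knows how its boundary pieces are attached to the interior and to each other. For a proper group action, this is answered by the slice theorem of Palais \cite{Palais}: near an orbit, the action looks like the one on the normal bundle. The action of a non--compact group on a compact space is never proper, so for equivariant compactifications a substitute is needed.

A large supply of such compactifications was studied by \v Cap, Gover and Hammerl in \cite{CGH}. Let $G$ be a real semisimple Lie group, $P$ a parabolic subgroup and $H$ the fixed point group of an involution of $G$. By a theorem of Wolf \cite{Wolf}, $H$ has finitely many orbits in $G/P$. The closure of an open orbit is a \emph{parabolic compactification} of that orbit. Each of these has curved analogs, given by holonomy reductions of Cartan geometries \cite{holred}, of which Poincar\'e--Einstein manifolds are the best known example.

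The main results of \cite{CGH}, Corollary 3.6 and Theorem 4.5 there, are slice theorems for $SO(p,q)$ acting on real Grassmannians and for $SO(n,\C)$ acting on the maximal isotropic Grassmannians of $SO_0(n,n)$. They say that near each point, the orbit decomposition is the product of an orbit with the decomposition of a space of symmetric or Hermitian matrices by rank and signature. These matrices form the normal space to the orbit, so the conclusion is a local, non--equivariant form of the one in Palais' theorem. The proofs are specific to the two families.

In this article we determine how far this phenomenon extends. For arbitrary $G$, $H$ and $P$, and for any curved analog, we construct a tubular neighborhood of an entire orbit in which the orbit decomposition is a fiber bundle. The fiber is a vector space, partitioned into sets that are invariant under weighted dilations. Our main result is that these sets are unions of open and closed orbits of the \emph{linear} isotropy representation, for every involution and every orbit, provided that $G/P$ is minuscule or cominuscule. This covers all $|1|$--gradings, including the exceptional ones, as well as the $|2|$--gradings underlying contact projective structures and free distributions. Conversely, we prove that every other flag manifold of a simple group gives rise to orbits which have no linear model, even locally. For example, the orbits of all real forms in a flag manifold of a complex simple group have linear models if and only if the flag manifold is minuscule or cominuscule.

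The slice we use is not new. It is the real form, for general $P$, of the attractive slice of Mars and Springer \cite[Section 6.4]{MS} for complex symmetric varieties, which in turn generalizes the slices to Schubert cells of Kazhdan and Lusztig \cite{KL}. Such slices have been used to study singularities of orbit closures in \cite{WWY}, and have been related to quiver loci for certain classical pairs in \cite{KLR}. In the setting of Schubert varieties, there are also earlier linear models. Richardson, R\"ohrle and Steinberg \cite{RRS} match the $P$--orbits in a cominuscule $G/P$ with the orbits of a Levi subgroup in the nilradical, and Brion and Polo \cite{BP} describe the generic singularities of minuscule and cominuscule Schubert varieties by orbit closures in representations. The passage to curved geometries uses the normal coordinates of \cite{holred}, where curved and flat orbit decompositions are compared locally. To our knowledge, the global theorem, linearity for arbitrary involutions, and the converse are new.

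The article is organized as follows. Section \ref{2} sets up the slice and proves the global result, Theorem \ref{thm-global}. In Section \ref{3} we prove the linear slice theorem, Theorem \ref{thm-linear}. We also show that for $|1|$--gradings the normal space always comes from a smaller $|1|$--graded Lie algebra, which accounts for the matrix spaces found in \cite{CGH}. Section \ref{4} derives a cubic obstruction to linearity and deduces the converse, Theorem \ref{thm-sharp}. Section \ref{5} deals with orbits of codimension one. Natural defining densities for these were found in \cite{CGH} for the first family, while the second one was left open in Remark 4.6(2) there. Theorem \ref{thm-density} gives a general construction, and Proposition \ref{prop-density} settles the open case by an explicit formula.

\section{Orbits of symmetric subgroups}\label{2}

Throughout, $G$ is a real semisimple Lie group with finite center and finitely many components. A \emph{parabolic subgroup} $P$ is an open subgroup of the normalizer of a parabolic subalgebra $\p\subset\g$. A \emph{symmetric subgroup} $H$ is an open subgroup of the fixed point group of an involutive automorphism $\theta$ of $G$. We write $\g=\h\oplus\q$ for the decomposition into the $(\pm1)$--eigenspaces of $\theta$. A superscript $\circ$ denotes the identity component of a group. Our reference for parabolic geometries is \cite{book}.

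\subsection{Orbits and infinitesimal transversals}\label{2.1}
Fix an $H$--orbit $\cO\subset G/P$. After conjugating $\theta$ and $H$, we may assume that $\cO$ contains $o:=eP$. Put $K:=H\cap P$, with Lie algebra $\fk$. The \emph{infinitesimal transversal} of $\cO$ is the representation
$$
N:=\g/(\h+\p)
$$
of $K$, and the normal bundle of $\cO$ is $H\times_KN$.

We use the following result of Matsuki \cite[Theorem 1]{Matsuki}. For every minimal parabolic subalgebra of $\g$, there are a Cartan involution $\tau$ commuting with $\theta$ and a $\theta$--stable maximal abelian subspace $\mathfrak a$ of the $(-1)$--eigenspace of $\tau$, such that the subalgebra is defined by a positive system of $\mathfrak a$--roots. It follows that $\p$ has a grading element $E\in\mathfrak a$, and then $[E,\theta E]=0$.

Let $\g_i$ be the eigenspaces of $\ad(E)$, so $\p=\bigoplus_{i\geq0}\g_i$ and $\p_+=\bigoplus_{i>0}\g_i$. Let $\g_{i,j}$ be the joint eigenspaces of $\ad(E)$ and $\ad(\theta E)$, so $\theta\g_{i,j}=\g_{j,i}$. We define
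$$
\fu:=\bigoplus_{i,j<0}\g_{i,j},\qquad \s:=\fu\cap\q,\qquad Z:=E+\theta E\in\fk.
$$
The eigenvalues of $\ad(Z)$ on $\s$ are negative. The space $\h+\p$ contains $\theta\p$, and $\fu$ is a $\theta$--stable complement to $\p+\theta\p$. Hence
\begin{equation}\label{split}
\g=(\h+\p)\oplus\s,
\end{equation}
and we identify $N$ with $\s$. For $A\in\fk$ and $X\in\s$, the element $A\cdot X$ then is the $\s$--component of $[A,X]$.

Since $\fk=\h\cap\p\cap\theta\p$, we have $\fk=\fl\oplus\fr$, where $\fl:=\h\cap\g_{0,0}$ and $\fr$ is the sum of the positive eigenspaces of $\ad(Z)$ in $\fk$. Let $L\subset K$ be the stabilizer of $Z$.

\begin{lemma}\label{lem-levi}
We have $K=\exp(\fr)L$, and $K/L$ is diffeomorphic to $\fr$. The adjoint action of $L$ preserves each $\g_{i,j}$ and the subspace $\s$.
\end{lemma}
\begin{proof}
An element $k\in K$ preserves $\p$ and $\theta\p$. Hence $\Ad(k)E=E+W$ with $W\in\p_+\cap\theta\p$, and $\Ad(k)Z=Z+W+\theta W\in Z+\fr$. The group $\exp(\fr)$ acts transitively on $Z+\fr$, because $\ad(Z)$ has positive eigenvalues on $\fr$. This proves the first claim. If $k\in L$, then $E+W$ commutes with $Z$, so $W=0$. Thus $\Ad(k)$ fixes $E$ and $\theta E$, and it commutes with $\theta$.
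\end{proof}

\subsection{A contracting slice}\label{2.2}
Consider the $L$--equivariant immersion $\iota:\s\to G/P$ given by $\iota(X):=\exp(X)\cdot o$. For an $H$--orbit $\cO'$, put
$$
\s_{\cO'}:=\iota^{-1}(\cO').
$$
These sets form an $L$--invariant partition of $\s$. Let $D_X\subset\s$ be the space of those $Y$ for which $T_X\iota(Y)$ is tangent to the orbit of $\iota(X)$. With $x:=\ad(X)$, the formula for the derivative of $\exp$ shows that
\begin{equation}\label{DX}
Y\in D_X\quad\Longleftrightarrow\quad \frac{1-e^{-x}}{x}\,Y\equiv e^{-x}A \pmod{\p}\ \text{ for some }A\in\h.
\end{equation}
By equivariance, $[\fl,X]\subset D_X$.

\begin{prop}\label{prop-slice}
(1) The map $\iota$ is transversal to all $H$--orbits, and $\s_{\cO}=\{0\}$.

(2) Each orbit $\cO'$ is an embedded submanifold. Each $\s_{\cO'}$ is an embedded submanifold of $\s$ with tangent spaces $D_X$, and it is non--empty if and only if $\cO\subset\overline{\cO'}$.

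(3) There are a neighborhood $U$ of $o$ and a submersion $\pi:U\to\s$, with $\pi\circ\iota=\operatorname{id}$ near $0$, such that $U\cap\cO'=\pi^{-1}(\s_{\cO'})$ for all $\cO'$.
\end{prop}
\begin{proof}
By \eqref{split}, transversality holds at $0$ and hence near $0$. The subgroup $\exp(\R Z)\subset L$ contracts $\s$ to $0$, so it holds everywhere. Thus the codimension of the orbit of $\iota(X)$ equals the codimension of $D_X$ in $\s$. For $X\neq0$ we have $0\neq[Z,X]\in D_X$, so this is smaller than $\dim\s$, which is the codimension of $\cO$. This proves (1).

Choose a complement $\mathfrak c$ to $\fk$ in $\h$. By \eqref{split}, the map $(B,X)\mapsto\exp(B)\cdot\iota(X)$ is a diffeomorphism from a neighborhood of $0$ in $\mathfrak c\times\s$ onto a neighborhood $U$ of $o$. Putting $\pi(\exp(B)\cdot\iota(X)):=X$ gives (3).

In particular $U\cap\cO=\pi^{-1}(0)$, so $\cO$ is embedded. Since $\cO$ was arbitrary, every orbit is embedded, and transversality gives the description of $\s_{\cO'}$. The last claim in (2) follows from (3) and the contraction.
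\end{proof}

\subsection{A global slice theorem}\label{2.3}
Let $(p:\cG\to M,\omega)$ be a Cartan geometry of type $(G,P)$. For $A\in\g$, let $\Fl^A_t$ be the flow of the vector field $\omega^{-1}(A)$. A \emph{holonomy reduction} to $H$ in the sense of \cite{holred} amounts to a smooth map $s:\cG\to G/H$ such that
\begin{equation}\label{par}
s(u\cdot b)=b^{-1}s(u),\qquad s(\Fl_t^A(u))=\exp(-tA)\,s(u)
\end{equation}
for $b\in P$ and $A\in\g$. In particular, $s$ is a submersion. If $s(u)=g^{-1}H$, then the orbit $H\cdot gP$ depends only on $p(u)$ and is called the \emph{type} of that point. The points of type $\cO'$ form the \emph{curved orbit} $M_{\cO'}$. The flat case is $M=G/P$ with $s(g)=g^{-1}H$, and there $M_{\cO'}=\cO'$.

By \cite[Theorem 2.6]{holred}, $M_{\cO}$ is an initial submanifold of $M$, and $\cG_{\cO}:=s^{-1}(eH)$ is a principal $K$--bundle over $M_\cO$ on which $\omega$ restricts to a Cartan connection of type $(H,K)$. So the normal bundle of $M_\cO$ is $\nu:=\cG_\cO\times_KN$. By Lemma \ref{lem-levi}, there is a reduction $\cL\subset\cG_\cO$ to the structure group $L$. We fix one and obtain $\nu=\cL\times_L\s$.

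\begin{thm}\label{thm-global}
Let $H\subset G$ be any symmetric subgroup and $P\subset G$ any parabolic subgroup. For every holonomy reduction to $H$ of a Cartan geometry of type $(G,P)$ on $M$, the curved orbit $M_\cO$ is an embedded submanifold. There is a diffeomorphism $\varphi$ from $\nu$ onto an open neighborhood of $M_\cO$, which restricts to the identity on the zero section, such that for each $H$--orbit $\cO'$ we have
$$
\varphi^{-1}(M_{\cO'})=\cL\times_L\s_{\cO'}.
$$
\end{thm}
\begin{proof}
For $u\in\cL$ and $X\in\s$ put $\Exp([u,X]):=p(\Fl_1^X(u))$. By equivariance of $\omega$, this is a well defined smooth map on an open neighborhood of the zero section of $\nu$. By \eqref{par} we have $s(\Fl_1^X(u))=\exp(-X)H$. Therefore
\begin{equation}\label{type}
\Exp([u,X])\in M_{\cO'}\quad\Longleftrightarrow\quad X\in\s_{\cO'}.
\end{equation}

On the zero section, $\Exp$ is the inclusion of $M_\cO$, and its derivative there induces the identity on normal spaces. So it is a local diffeomorphism along the zero section. By \eqref{type} and $\s_\cO=\{0\}$, it maps no other points to $M_\cO$. Hence $M_\cO$ is embedded. As in the usual proof of the tubular neighborhood theorem, it follows that $\Exp$ is an open embedding on some neighborhood of the zero section.

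The eigenspaces of $\ad(Z)$ decompose $\nu$ into subbundles. Choose a bundle metric for which these are orthogonal, and rescale it by a function so that $\Exp$ is an open embedding on the open unit ball bundle. Put $\delta_t([u,X]):=[u,e^{t\ad(Z)}X]$. Since $\exp(tZ)\in L$, these maps preserve each $\cL\times_L\s_{\cO'}$. For $v\neq 0$, the function $t\mapsto|\delta_t(v)|$ has negative derivative and takes all positive values. So $(t,w)\mapsto\delta_t(w)$ is a diffeomorphism from the product of $\R$ with the unit sphere bundle onto the complement of the zero section.

Choose a diffeomorphism $\chi:\R\to(0,\infty)$ with $\chi(t)=t$ for $t\geq1$. The map $\delta_t(w)\mapsto\delta_{\chi(t)}(w)$ is the identity near the zero section. It therefore extends to a diffeomorphism from $\nu$ onto the open unit ball bundle, which preserves each $\cL\times_L\s_{\cO'}$. Composing it with $\Exp$ gives $\varphi$.
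\end{proof}

\section{Linear slices}\label{3}

In general, the sets $\s_{\cO'}$ are only known to be invariant under $L$. In this section we compare them with the orbits of the linear action of $K$ on $N=\s$.

\subsection{Minuscule and cominuscule parabolics}\label{3.1}
We number simple roots as in Bourbaki. A symbol like $(B_n,\alpha_n)$ denotes the grading of a complex simple Lie algebra in which the indicated simple root has degree one and all others have degree zero.

\begin{definition}\label{def-min}
The pair $(\g,\p)$, or the manifold $G/P$, is \emph{cominuscule} if each simple ideal of $\g_\C$ which is not contained in $\p_\C$ is $|1|$--graded. It is \emph{minuscule} if each such ideal is either simply laced and $|1|$--graded, or of type $(B_n,\alpha_n)$ or $(C_n,\alpha_1)$.
\end{definition}

\begin{lemma}\label{lem-min}
If $(\g,\p)$ is minuscule or cominuscule, then for any $\theta$ and $\cO$ we have
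\begin{equation}\label{cond}
\fu=\g_{-1,-1}\oplus\g_{-2,-2}\qquad\text{and}\qquad \ad(X)^3=0\ \text{ for all }X\in\g_{-1,-1}.
\end{equation}
\end{lemma}
\begin{proof}
The pair $(\g,\theta\p)$ satisfies the same assumption as $(\g,\p)$. We may check \eqref{cond} in each simple ideal of $\g_\C$. It is clear if $E$ or $\theta E$ acts trivially on the ideal, or if both define $|1|$--gradings.

In the remaining case, both gradings are of type $(B_n,\alpha_n)$ or both are of type $(C_n,\alpha_1)$. Up to the Weyl group, the grading element is $(1,\dots,1)$, respectively $(1,0,\dots,0)$, in the standard coordinates. So short roots have degree $0$ or $\pm1$, and long roots have degree $0$ or $\pm2$. Using a Cartan subalgebra containing $E$ and $\theta E$, we see that a root which is negative on both has bidegree $(-1,-1)$ or $(-2,-2)$.

The component of degree $-1$ is the standard representation of $GL(n,\C)$, respectively $Sp(2n-2,\C)$. Hence each of its non--zero elements is conjugate to a root vector. Root strings in types $B$ and $C$ have at most three elements, so $\ad(X)^3=0$.
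\end{proof}

\subsection{A linear slice theorem}\label{3.2}
The key step is the following computation.

\begin{prop}\label{prop-key}
If \eqref{cond} holds, then $D_X=\fk\cdot X$ for all $X\in\s$.
\end{prop}
\begin{proof}
Put $\fm:=\bigoplus_i\g_{i,i}$ and $\fm':=\bigoplus_{i\neq j}\g_{i,j}$. By \eqref{cond} we have $\s\subset\fm$ and $\fm'\subset\p+\theta\p$, and the grading of $\fm$ has degrees $-2,\dots,2$. The decomposition $\g=\fm\oplus\fm'$ is preserved by $\theta$ and by $x=\ad(X)$, and it induces a decomposition of $\p$. So in \eqref{DX} it suffices to consider elements $A=A_{-2}+\dots+A_2$ with $A_i\in\h\cap\g_{i,i}$.

Write $X=X_1+X_2$ and $Y=Y_1+Y_2$ with $X_i,Y_i\in\q\cap\g_{-i,-i}$. The part $\fk\cap\fm'$ acts trivially on $N$, and hence
\begin{equation}\label{lin}
\fk\cdot X=\{[B_0,X]+[B_1,X_2]:B_i\in\h\cap\g_{i,i}\}.
\end{equation}

The operators $x_i:=\ad(X_i)$ commute, they exchange $\h$ and $\q$, and $x_1^3=0$. The components of degree $-1$ and $-2$ of the congruence in \eqref{DX} are
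\begin{align*}
Y_1&=A_{-1}-x_1A_0+(\tfrac12x_1^2-x_2)A_1+x_1x_2A_2,\\
Y_2-\tfrac12x_1Y_1&=A_{-2}-x_1A_{-1}+(\tfrac12x_1^2-x_2)A_0+x_1x_2A_1+\tfrac12(x_2^2-x_1^2x_2)A_2.
\end{align*}
We split both equations according to $\g=\h\oplus\q$. The first one is equivalent to
$$
Y_1=-x_1A_0-x_2A_1,\qquad A_{-1}=-\tfrac12x_1^2A_1-x_1x_2A_2.
$$
The $\h$--part of the second one merely determines $A_{-2}$. Its $\q$--part is
$$
Y_2=-x_1A_{-1}-x_2A_0-\tfrac12x_1^2x_2A_2=-x_2\big(A_0-\tfrac12x_1^2A_2\big),
$$
where we have inserted $A_{-1}$ and used $x_1^3=0$.

Put $B_0:=A_0-\frac12x_1^2A_2\in\h\cap\g_{0,0}$. Using $x_1^3=0$ once more, we get $x_1B_0=x_1A_0$. Thus $Y=[B_0,X]+[A_1,X_2]$. Since $A_0$, $A_1$ and $A_2$ can be chosen freely, comparison with \eqref{lin} completes the proof.
\end{proof}

\begin{thm}\label{thm-linear}
Let $G/P$ be minuscule or cominuscule, let $H\subset G$ be any symmetric subgroup, and let $\cO\subset G/P$ be any $H$--orbit. Then we have:

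(1) For each orbit $\cO'$, the set $\s_{\cO'}\subset N$ is invariant under the linear action of $K$, and its connected components are $K^\circ$--orbits.

(2) For every holonomy reduction to $H$ of a Cartan geometry of type $(G,P)$, the tubular neighborhood $\varphi:\cG_\cO\times_KN\to M$ of Theorem \ref{thm-global} satisfies
$$
\varphi^{-1}(M_{\cO'})=\cG_\cO\times_K\s_{\cO'}\quad\text{for all }\cO'.
$$

(3) In the flat case, $\varphi$ maps the $H^\circ$--orbits in the normal bundle $H\times_KN$ exactly onto the connected components of the intersections of the $H$--orbits in $G/P$ with the image of $\varphi$.

For general $P$, the same conclusions hold for each orbit $\cO$ satisfying \eqref{cond}.
\end{thm}
\begin{proof}
By Lemma \ref{lem-min} and Propositions \ref{prop-slice} and \ref{prop-key}, the submanifold $\s_{\cO'}$ has tangent space $\fk\cdot X$ at $X$. So the linear vector fields defined by $\fk$ are tangent to all members of the partition $\{\s_{\cO'}\}$ of $\s$. Along an integral curve of such a field, the member containing the point is therefore locally constant, and hence constant. Thus $\s_{\cO'}$ is $K^\circ$--invariant. The $K^\circ$--orbits are open in it, so they are its components. Since $K=\exp(\fr)L$ and $\s_{\cO'}$ is $L$--invariant, it is $K$--invariant. This proves (1).

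Now $\cL\times_L\s_{\cO'}=\cG_\cO\times_K\s_{\cO'}$, so (2) follows from Theorem \ref{thm-global}. In the flat case $\cG_\cO=H$. By (1), the $H^\circ$--orbits are open in the submanifold $H\times_K\s_{\cO'}$, which gives (3).
\end{proof}

In particular, if $\cO'$ is open and $\cO$ lies in its boundary, then a neighborhood of $\cO$ in the parabolic compactification $\overline{\cO'}$ is the bundle $H\times_K\overline{\s_{\cO'}}$. Here $\s_{\cO'}$ is a union of open $K$--orbits in $N$.

\subsection{The transversals for $|1|$--gradings}\label{3.3}
In the cominuscule case, the linear models come from a known list.

\begin{prop}\label{prop-jordan}
If $G/P$ is cominuscule, then $\g':=\s\oplus\fl\oplus(\g_{1,1}\cap\q)$ is a reductive subalgebra of $\g$, graded in degrees $-1,0,1$. The $K^\circ$--orbits in $N=\g'_{-1}$ are the orbits of the connected group with Lie algebra $\g'_0=\fl$. So they are products of orbits of connected Levi groups in the degree $-1$ components of simple $|1|$--graded Lie algebras.
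\end{prop}
\begin{proof}
Here $\s=\g_{-1,-1}\cap\q$, so $\g'$ is a subalgebra, graded by $\frac12Z\in\fl$. The Cartan involution $\tau$ from Section \ref{2.1} commutes with $\theta$ and maps $\g_{i,j}$ to $\g_{-i,-j}$. Hence it preserves $\g'$, which is therefore reductive. As the grading is inner, the simple ideals are graded and the center lies in degree zero. Finally, $\fr$ acts trivially on $N$, since it raises the eigenvalue of $\ad(Z)$, which is constant on $N$.
\end{proof}

\begin{remark}\label{rem-examples}
The orbits occurring in Proposition \ref{prop-jordan} are governed by the generalized law of inertia, see \cite{Kaneyuki}. For the two families of \cite{CGH}, the transversals are the symmetric and the Hermitian matrices by Propositions 3.1 and 4.2 there. These are the degree $-1$ components of $\mathfrak{sp}(2k,\R)$ and $\mathfrak{su}(k,k)$. So Theorem \ref{thm-linear} gives global and curved versions of the local models in that article. It also applies to the compactifications of $SL(n,\C)/SL(n,\R)$ and $GL(n,\mathbb H)/Sp(n)$ from \cite[Example 2.8]{CGH}, and to all symmetric subgroups acting on the cominuscule flag manifolds of the real forms of $E_6$ and $E_7$.
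\end{remark}

\section{Obstructions to linear slices}\label{4}

To make the converse as strong as possible, we work with a weak form of the conclusion of Theorem \ref{thm-linear}.

\begin{definition}\label{def-lin}
The orbit $\cO$ is \emph{linearizable} if there is a germ of a smooth diffeomorphism $\Phi:(H\times_KN,[e,0])\to(G/P,o)$ which maps the tangent spaces of $H$--orbits onto tangent spaces of $H$--orbits.
\end{definition}

\subsection{A cubic obstruction}\label{4.1}
Suppose that $\theta E=E$. Then $\g_i=\h_i\oplus\q_i$ for all $i$, and we have $\s=\bigoplus_{i<0}\q_i$ and $\fk=\bigoplus_{i\geq0}\h_i$.

\begin{prop}\label{prop-obstr}
If $\theta E=E$ and $\cO$ is linearizable, then there is an $\h_0$--equivariant homogeneous cubic polynomial $c:\q_{-1}\to\q_{-3}$ such that
\begin{equation}\label{cubic}
\ad(X)^3A=[A,c(X)]\qquad\text{for all }X\in\q_{-1},\ A\in\h_1.
\end{equation}
\end{prop}
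\begin{proof}
Take $\Phi$ as in Definition \ref{def-lin} and $\pi$ as in Proposition \ref{prop-slice}, and restrict $\pi\circ\Phi$ to the fiber $N$. Since $\Phi(N)$ is complementary to $\cO$ at $o$, this gives a germ of a diffeomorphism $\psi:(N,0)\to(\s,0)$. It satisfies
$$
T_v\psi(\fk\cdot v)=D_{\psi(v)}.
$$
Call a germ of a submanifold through $0$ in $N$, respectively in $\s$, \emph{invariant} if its tangent spaces contain the spaces $\fk\cdot v$, respectively $D_X$. Then $\psi$ induces a bijection between invariant germs.

\smallskip
\emph{Step 1. The invariant germs in $N$ are the $\fk$--submodules, and there are only finitely many of these.}

There are finitely many $H$--orbits in $G/P$. Taking the components of the sets $\psi^{-1}(\s_{\cO'})$, we cover a neighborhood of $0$ in $N$ by countably many connected submanifolds with tangent spaces $\fk\cdot v$. Each of them lies in a single $K^\circ$--orbit. Suppose that $v\notin\fk\cdot v$ for some $v$. Then the ray through $v$ is nowhere tangent to these submanifolds, so it meets each of them in a discrete, hence countable, set. This is impossible. So the Euler vector field is tangent to all $K^\circ$--orbits. Consequently the orbits are cones, and there are only countably many of them.

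A smooth germ through $0$ which is tangent to the Euler field is linear. Hence the invariant germs are the submodules. By Baire's theorem, each submodule contains a relatively open orbit, and it is spanned by that orbit. So there are only countably many submodules. They form a real algebraic subset in a union of Grassmannians, and thus their number is finite.

\smallskip
\emph{Step 2. Each submodule of $N=\s$ is the tangent space at $0$ of exactly one invariant germ in $\s$.}

For $A\in\fk$, restrict the fundamental vector field of $A$ to $\iota(\s)$ and project it by $T\pi$. The result is a local vector field on $\s$ with values in the spaces $D_X$. It vanishes at $0$ and its linear part is $X\mapsto A\cdot X$. Hence the tangent space at $0$ of an invariant germ in $\s$ is a submodule. By Step 1, these germs are the sets $\psi(F)$ for submodules $F$. So $F\mapsto T_0\psi(F)$ is an injective self--map of the finite set of submodules. It is therefore bijective, which proves the claim.

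\smallskip
\emph{Step 3. Construction of $c$.}

Let $\Sigma\subset\s$ be the invariant germ tangent to the submodule $\q_{-1}$. It is the graph of a map $f=\sum_{k\geq2}f_k$ with $f_k:\q_{-1}\to\q_{-k}$. Since $[\h_0,X]\subset D_X$, the map $f$ is $\h_0$--equivariant. Equivariance under $E\in\h_0$ says that the smooth map $f_k$ is homogeneous of degree $k$, so it is a polynomial.

Applying $\theta$ to \eqref{DX}, we get $D_{-X}=-D_X$. So $-\Sigma$ is an invariant germ with the same tangent space as $\Sigma$. By Step 2 we have $-\Sigma=\Sigma$. Thus $f$ is odd, and $f_2=0$.

Now take a small $X\in\q_{-1}$ and $A\in\h_1$. Put $\tilde X:=X+f(X)$, $\tilde x:=\ad(\tilde X)$ and $x_1:=\ad(X)$. Solving degree by degree, we find $A_{-i}\in\h_{-i}$ and $Y=\sum_{i>0}Y_i$ with $Y_i\in\q_{-i}$ such that
$$
\frac{1-e^{-\tilde x}}{\tilde x}\,Y\equiv e^{-\tilde x}\Big(A+\sum_{i>0}A_{-i}\Big)\pmod\p .
$$
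In degree $-1$ this reads $Y_1=A_{-1}+\frac12x_1^2A$. The two sides lie in $\q$ and $\h$, so $Y_1=0$ and $A_{-1}=-\frac12x_1^2A$. The $\q$--part in degree $-2$ then is
$$
Y_2=-x_1A_{-1}-\tfrac16x_1^3A-[f_3(X),A]=\tfrac13x_1^3A+[A,f_3(X)].
$$
By \eqref{DX}, $Y$ lies in $D_{\tilde X}$, so it is tangent to $\Sigma$. Since $\Sigma$ is a graph over $\q_{-1}$ and $Y_1=0$, we get $Y=0$. Hence $c:=-3f_3$ satisfies \eqref{cubic} for small $X$, and by homogeneity for all $X$.
\end{proof}

\subsection{A characterization of minuscule and cominuscule flag manifolds}\label{4.2}
To apply the obstruction, we need a fact about root systems.

\begin{lemma}\label{lem-roots}
Consider the $|k|$--grading of a complex simple Lie algebra defined by a set of crossed simple roots, and suppose that $k\geq2$. Unless the grading is $(B_n,\alpha_n)$, $(C_n,\alpha_1)$ or $(G_2,\alpha_1)$, there are roots $\alpha,\beta$ of degree one such that $\alpha+\beta$ is a root and $\alpha-\beta$ is not.
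\end{lemma}
\begin{proof}
If at least two nodes are crossed, take a path in the Dynkin diagram whose end points are its only crossed nodes. Let $\alpha$ be one end point and $\beta$ the sum of the other nodes of the path.

Suppose that only $\gamma$ is crossed. A root of degree two and of minimal height is the sum of a simple root and a positive root $\beta$. By minimality, the simple root is $\gamma$, so $\beta$ has degree one. If $\gamma-\beta$ is not a root, we are done. Otherwise the $\gamma$--string through $\beta$ has at least three elements, so $\gamma$ is a short root in a system that is not simply laced. Apart from the excluded gradings, three cases remain:
\begin{itemize}
\item For $(C_n,\alpha_j)$ with $1<j<n$, take $e_1+e_n$ and $e_2-e_n$.
\item For $(F_4,\alpha_3)$, take $\alpha_2+\alpha_3$ and $\alpha_3+\alpha_4$.
\item For $(F_4,\alpha_4)$, take $\frac12(e_1\pm(e_2+e_3+e_4))$.\qedhere
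\end{itemize}
\end{proof}

Now start from a real simple Lie algebra $\h$ with a proper parabolic subalgebra $\fk$. For a symbol $\epsilon$ with $\epsilon^2=1$ or $\epsilon^2=-1$, put
\begin{equation}\label{double}
\g:=\h\oplus\epsilon\h,\qquad\p:=\fk\oplus\epsilon\fk,\qquad\theta(A+\epsilon B):=A-\epsilon B,
\end{equation}
and take $G$ to be the adjoint group of $\g$. For $\epsilon^2=1$, the orbit $\cO=H\cdot o$ is the diagonal in the square of the flag manifold of $(\h,\fk)$. For $\epsilon^2=-1$, it is the set of real points in the complexification of that flag manifold.

\begin{thm}\label{thm-sharp}
For either sign in \eqref{double}, the orbit $\cO$ is linearizable if and only if $(\h,\fk)$ is minuscule or cominuscule.
\end{thm}
\begin{proof}
If $(\h,\fk)$ is minuscule or cominuscule, then so is $(\g,\p)$, and Theorem \ref{thm-linear} applies.

Conversely, suppose that $(\h,\fk)$ is neither and that $\cO$ is linearizable. The algebra $\h_\C$ is simple or a sum of two isomorphic graded ideals. So its simple ideals have depth at least two and are not of type $(B_n,\alpha_n)$ or $(C_n,\alpha_1)$. We take $E$ to be a grading element of $\fk\subset\h$. Then $\theta E=E$ and $\q_i=\epsilon\h_i$.

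Assume first that the type is not $(G_2,\alpha_1)$. Since $\epsilon^3=\pm\epsilon$, Proposition \ref{prop-obstr} gives an $\h_0$--equivariant cubic $c:\h_{-1}\to\h_{-3}$ with $\ad(X)^3A=[A,c(X)]$ for $X\in\h_{-1}$ and $A\in\h_1$. Both this identity and the equivariance extend to $\h_\C$.

Take $\alpha$ and $\beta$ as in Lemma \ref{lem-roots}, named so that $\beta$ is at least as long as $\alpha$. Then $\alpha(\beta^\vee)=-1$, and $\alpha+2\beta$ is not a root. Choose root vectors with $[X_\beta,X_{-\beta}]=\beta^\vee$, and put $X:=aX_{-\alpha}+bX_{-\beta}$ and $A:=X_\beta$. As $[X_{-\alpha},X_\beta]=0$, we get
\begin{gather*}
\ad(X)A=-b\beta^\vee,\qquad \ad(X)^2A=abX_{-\alpha}-2b^2X_{-\beta},\\
\ad(X)^3A=-3ab^2[X_{-\alpha},X_{-\beta}].
\end{gather*}
Here $[X_{-\alpha},X_{-\beta}]\neq0$. On the other hand, equivariance implies that the coefficient of $ab^2$ in $c(X)$ has weight $-\alpha-2\beta$, so it vanishes. This is a contradiction.

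It remains to treat $(G_2,\alpha_1)$. Here $\h$ is the split form of $G_2$ over $\mathbb K=\R$ or $\mathbb K=\C$, and $\h_{-1},\h_{-2},\h_{-3}$ have $\mathbb K$--dimensions $2,1,2$. Identify $N$ with $\h/\fk$. For $0\neq X\in\h_{-2}$ we have $\fk\cdot X=\h_{-2}\oplus\h_{-1}$. So the normal bundle has orbits of $\mathbb K$--codimension $2$ arbitrarily close to $[e,0]$.

We claim that $G/P$ has no such orbit. The codimension of an orbit is that of $\h+\Ad(g)\p$ in $\g$ for some $g\in G$. If $\mathbb K=\R$, we complexify. If $\mathbb K=\C$, we may assume $\epsilon^2=1$, replacing $\epsilon$ by $i\epsilon$ if necessary. In both cases, the $\mathbb K$--codimension equals the complex codimension of an orbit of the complex group $G_2$ in $Q\times Q$, where $Q$ is the five--dimensional quadric. These orbits correspond to the orbits in $Q$ of the stabilizer of a point. The quadric has one Bruhat cell in each dimension $0,\dots,5$, indexed by the short roots. The Weyl group of the Levi factor groups the cells as $\{0\},\{1,2\},\{3,4\},\{5\}$. So the possible codimensions are $5,3,1,0$. This proves the claim, and gives a contradiction in the last case.
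\end{proof}

\begin{cor}\label{cor-complex}
Let $G$ be a connected complex simple Lie group and $P$ a parabolic subgroup. All orbits of all real forms of $G$ in $G/P$ are linearizable if and only if $G/P$ is minuscule or cominuscule.
\end{cor}
\begin{proof}
One direction is Theorem \ref{thm-linear}. For the other, apply Theorem \ref{thm-sharp} with $\epsilon^2=-1$ to a split real form for which $\p$ is defined over $\R$.
\end{proof}

\begin{remark}\label{rem-sharp}
(1) Minuscule and cominuscule factors cannot be mixed freely in Theorem \ref{thm-linear}. For $n\geq2$, let $Sp(2n,\R)$ act diagonally on pairs consisting of a line $\ell$ and a Lagrangian subspace $W$ in $\R^{2n}$. Apart from the closed orbit $\{\ell\subset W\}$, there is only an open orbit. But the transversal $\ell^*\otimes\R^{2n}/W$ contains the non--zero invariant hyperplane $\ell^*\otimes\ell^\perp/W$, so the closed orbit is not linearizable.

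(2) Theorem \ref{thm-sharp} characterizes flag manifolds rather than individual orbits. Other flag manifolds do contain linearizable orbits, for instance all those satisfying \eqref{cond}, and we do not classify these.
\end{remark}

\section{Natural defining densities}\label{5}

A \emph{defining density} for a hypersurface is a section of a natural line bundle which vanishes along the hypersurface and has nowhere vanishing derivative there.

We recall the link to BGG operators from \cite[Section 2.6]{CGH}. A representation $V$ of $G$ has the completely reducible quotient $V/\p_+V$ as a representation of $P$. Each $v\in V$ defines a parallel section of the tractor bundle $G\times_PV$. Its projection to the quotient bundle, which is given by $g\mapsto g^{-1}v+\p_+V$, lies in the kernel of the first BGG operator. If $v$ is $H$--invariant, it defines a parallel tractor for each holonomy reduction to $H$. For a regular normal parabolic geometry, the projection again solves the first BGG equation.

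\subsection{A general construction}\label{5.1}
The next result adapts the standard description of invariant divisors in spherical varieties by eigenfunctions.

\begin{thm}\label{thm-density}
Assume that $G$ and $H$ are connected and that $\g\subset\g_\C$ integrates to a homomorphism from $G$ to the simply connected group $G_\C$. Let $P$ be any parabolic subgroup and let $\cO\subset G/P$ be an $H$--orbit of codimension one. Then there are an irreducible representation $V$ of $G$ with $\dim V/\p_+V=1$ and a vector $v\in V$ spanning an $H$--invariant line, such that the associated first BGG solution is a defining density for $\cO$.

If $H$ is semisimple, then $v$ is $H$--invariant, and it gives rise to a defining density for $M_\cO$ in every holonomy reduction to $H$.
\end{thm}
\begin{proof}
Let $H_\C,P_\C\subset G_\C$ be the connected subgroups with Lie algebras $\h_\C$ and $\p_\C$. Both are algebraic, and $P$ is mapped into $P_\C$. The set $H_\C P_\C$ is an orbit of $H_\C\times P_\C$ with tangent space $(\h+\p)_\C$ at $e$. So its Zariski closure is an irreducible hypersurface which is smooth at $e$.

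The ring $\C[G_\C]$ is factorial \cite{Popov}, and its units are the non--zero constants. Hence the ideal of the hypersurface has a generator $f$, which is unique up to a constant, and $f(e)=0$ while $df(e)\neq0$. By uniqueness,
$$
f(hgb)=\chi_1(h)\chi_2(b)f(g)\qquad(h\in H_\C,\ b\in P_\C)
$$
for characters $\chi_1$ and $\chi_2$. The hypersurface is stable under the conjugation of $G_\C$ defined by $\g$. Again by uniqueness, we may rescale $f$ so that its pullback $v$ to $G$ is real. Then $\chi_1$ and $\chi_2$ are real on $H$ and $P$. So $v$ defines a section $\sigma$ of a real homogeneous line bundle over $G/P$. This section vanishes at $o$ with non--zero derivative, and by $H$--equivariance the same is true at all points of $\cO$.

Let $V$ be the real span of the left translates of $v$. By the Borel--Weil theorem, the regular functions $F$ on $G_\C$ with $F(gb)=\chi_2(b)F(g)$ form an irreducible representation. Hence this representation is $V\otimes\C$. Evaluation at $e$ is a non--zero $P$--equivariant map from $V$ to a one--dimensional representation, so it induces an isomorphism on the irreducible quotient $V/\p_+V$. The BGG solution defined by $v$ therefore is $g\mapsto(g^{-1}v)(e)=v(g)$, which is $\sigma$.

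If $H$ is semisimple, then $\chi_1=1$. For a holonomy reduction $s$, the induced density maps $u\in\cG$ to $v(g)$, where $s(u)=g^{-1}H$. Since $s$ is a submersion, this function vanishes along $p^{-1}(M_\cO)$ and has non--zero derivative there.
\end{proof}

\subsection{The case $SO(n,\C)\subset SO_0(n,n)$}\label{5.2}
Let $b$ be the standard complex symmetric bilinear form on $\C^n$, where $n\geq3$. Let $G=SO_0(n,n)$ be the connected orthogonal group of $\Im b$, and let $H=SO(n,\C)$. Let $G/P$ be one of the two Grassmannians of maximal $\Im b$--isotropic real subspaces, with tautological bundle $\mathcal E$.

By \cite[Lemma 4.1]{CGH}, the orbits $\cO_{(r,s)}$ are labelled by the signature of the restriction of $\Re b$. The number $n-r-s$ is even, and the parity of $s$ is constant on $G/P$. We denote this parity by $\varepsilon\in\{0,1\}$. By \cite[Proposition 4.2]{CGH}, the hypersurface orbits are those with $r+s=n-2$.

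Along these, the determinant of $\Re b|_{\mathcal E}$ vanishes to second order, so it is not a defining density. However, it has a natural square root. Let $\Omega$ be the standard complex volume form, so that $\Omega(w_1,\dots,w_n)^2=\det(b(w_j,w_k))$.

\begin{prop}\label{prop-density}
The section $\sigma:=\Re(i^\varepsilon\Omega)|_{\mathcal E}$ of $\Lambda^n\mathcal E^*$ is $H$--invariant, solves the first BGG equation, and satisfies $\sigma^2=(-1)^\varepsilon\det(\Re b|_{\mathcal E})$. It is a defining density for all hypersurface orbits in $G/P$, and it gives rise to a defining density for these orbits in all curved analogs.
\end{prop}
\begin{proof}
The form $\Re(i^\varepsilon\Omega)\in\Lambda^n\R^{2n*}$ is $H$--invariant. Restriction to $\mathcal E$ vanishes on one of the two irreducible summands of self--dual and anti--self--dual forms. On the other summand, it is the projection to the completely reducible quotient. So $\sigma$ is a first BGG solution which comes from an $H$--invariant vector.

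On $\mathcal E$, the form $b$ is real. On the open orbits, which are dense, its determinant has sign $(-1)^\varepsilon$. Hence $i^\varepsilon\Omega|_{\mathcal E}$ is real everywhere, and the formula for $\sigma^2$ follows.

Let $W$ be a point of a hypersurface orbit. By \cite[Lemma 4.1]{CGH}, there is a complex basis $z_1,\dots,z_n$ such that $W$ is the real span of $z_1,\dots,z_{n-1},iz_1$, and such that the only non--zero inner products are $b(z_1,z_n)=1$ and $b(z_j,z_j)=\pm1$ for $1<j<n$. For $t\in\R$, let $W_t$ be the real span of
$$
z_1+tz_n,\quad z_2,\ \dots,\ z_{n-1},\quad iz_1-itz_n.
$$
The form $b$ is real on $W_t$, so this is a smooth curve in $G/P$ with $W_0=W$. On the displayed basis, $\Omega$ takes the value $-2it\,\Omega(z_1,\dots,z_n)$. Thus $\sigma$ vanishes at $W$ and has non--zero derivative there. The statement on curved analogs follows as in the proof of Theorem \ref{thm-density}.
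\end{proof}

\end{document}
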